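\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\diam}{diam}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\cont}{\mathscr{C}}
\newcommand{\contbu}{\cont_{bu}}
\newcommand{\test}{\cont_c^\infty}
\newcommand{\schw}{\mathscr{S}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\W}{\mathscr{W}}
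\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1 \rangle}

\begin{document}

\title[Everywhere pointwise definitions]{Everywhere pointwise definitions \\ of the fractional Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian; pointwise definition; weak definition; uniqueness theorem; Abel summation}
\subjclass[2020]{47G30; 35R11; 42B08}

\begin{abstract}
Suppose that the fractional Laplacian $(-\Delta)^{\alpha/2} f$ of a possibly discontinuous function $f$ on $\R^d$ exists at every point, in any of the five usual pointwise senses, and that it is locally integrable. We prove that it is then the distributional fractional Laplacian of $f$. For $\alpha \le 1$ no further assumption is needed. For $\alpha \in (1, 2)$ it suffices that $f$ is non-negative or locally in $\leb^{1/(2 - \alpha)}$, and this exponent is optimal. Thus everywhere convergence implies norm convergence in $\leb^p$ precisely when $p (2 - \alpha) \ge 1$. This extends Kwaśnicki's equivalence theorem and settles a conjecture from the same work. The method also gives the optimal quadratic growth condition in the uniqueness theorem for Abel summable multiple trigonometric series with integrable sum.
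\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $d \ge 1$, $\alpha \in (0, 2)$ and $L = -(-\Delta)^{\alpha/2}$. Kwaśnicki~\cite{bib:k17} compared ten definitions of $L$ on the spaces $\leb^p$ ($1 \le p < \infty$), $\cont_0$ and $\contbu$ (bounded uniformly continuous functions). He proved in particular that on each of these spaces $\X$ the weak, semigroup, singular integral, Dynkin and harmonic extension definitions give the same operator. We denote its domain by $\dom(L, \X)$.

His main theorem ends with two statements on pointwise convergence. In $\cont_0$ and $\contbu$, convergence at every point to an element of the space implies norm convergence. In $\leb^p$, norm convergence implies convergence almost everywhere. The converse of the second statement is false. The first one rests on the positive maximum principle, so $f$ has to be continuous to begin with. Whether convergence at \emph{every} point is sufficient without continuity was left open in~\cite[Conjecture~6.4]{bib:k17}. Here we answer this question.

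Let $\W$ be the class of Borel functions $f : \R^d \to \R$ such that $(1 + |x|)^{-d - \alpha} f(x)$ is integrable. Elements of $\W$ are functions, not equivalence classes. Each $f \in \W$ has a distributional fractional Laplacian $L_W f$. Put
\[
 p_* = 1 \quad \text{if } \alpha \le 1 , \qquad p_* = \frac{1}{2 - \alpha} \quad \text{if } \alpha > 1 .
\]
When $\alpha \le 1$, we call every $f \in \W$ \emph{admissible} in every open set $D$. When $\alpha > 1$, we call $f \in \W$ admissible in $D$ if each point of $D$ has a neighbourhood $U$ such that either $f$ is bounded from one side in $U$, or
\begin{equation}
\label{eq:weak}
 \lim_{\lambda \to \infty} \lambda^{p_*} \, |\{x \in U : |f(x)| > \lambda\}| = 0 .
\end{equation}
Condition~\eqref{eq:weak} holds, for example, if $f \in \leb^{p_*}(U)$. The five pointwise definitions of $L f(x)$ in the theorem below are recalled in Section~\ref{sec:def}.

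\begin{theorem}
\label{th:main}
Let $f \in \W$ be admissible in an open set $D \subseteq \R^d$. Suppose that at every $x \in D$ at least one of the semigroup, harmonic extension, singular integral, Dynkin and Bochner definitions gives a finite value $g(x)$ of $L f(x)$, and that $g$ is locally integrable in $D$. Then $L_W f = g$ in $D$. If $D = \R^d$, then in addition:
\begin{enumerate}[label={\rm (\alph*)}]
\item if $p \in [p_*, \infty)$ and $f, g \in \leb^p$, then $f \in \dom(L, \leb^p)$ (admissibility is automatic here);
\item if $g$ is bounded, then $f$ is continuous; if $g \in \contbu$, then the convergence in the semigroup definition is uniform; if moreover $\sup_x \int_{B(x, 1)} |f| < \infty$, then $f \in \dom(L, \contbu)$.
\end{enumerate}
The exponent $p_*$ is optimal. For every $d \ge 1$ and $\alpha \in (1, 2)$ there is $f \in \W$, belonging to weak $\leb^{p_*}$ and to $\leb^p$ for all $p \in [1, p_*)$, such that all five definitions give $L f(x) = f(x)$ at every point, while $L_W f$ is not a function.
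\end{theorem}

\begin{remark}
\label{rem:conj}
Conjecture~6.4 in~\cite{bib:k17} concerns functions $f$ for which the semigroup definition gives, at every point, a limit $g \in \contbu$. It has three cases: $\alpha \le 1$; $\alpha > 1$ and $|f|^{p_*}$ locally uniformly integrable; $f \ge 0$. For all $\alpha \in (0, 2)$, part~(b) proves the predicted continuity of $f$ and uniform convergence in all three cases. The conjecture also asserts that $f$ is uniformly continuous and differs from an element of $\dom(L, \contbu)$ by a linear function. By~(b), this is true when the integrals of $|f|$ over unit balls are bounded, as in the second case. Otherwise it can fail simply because $f$ grows at infinity, see Example~\ref{ex:growth}.
\end{remark}

Theorem~\ref{th:main} is a uniqueness theorem in the tradition of Cantor and de la Vallée-Poussin. For $d = \alpha = 1$ it is close to classical results on Abel summable series~\cite[Chapter~IX]{bib:z02} and on radial limits of harmonic functions~\cite{bib:d77}; see~\cite{bib:h71} for other summation methods. In higher dimensions the nearest results known to us are due to Shapiro~\cite{bib:s57} and to Ash and Wang~\cite{bib:aw00}, who built on work of Bourgain~\cite{bib:b96}. They concern Abel summation, which corresponds to $\alpha = 1$, and the growth condition of~\cite{bib:aw00} corresponds roughly to $f \in \leb^2$ rather than $f \in \leb^1$. Theorem~\ref{th:trig} below relaxes the growth conditions of~\cite{bib:s57,bib:aw00} to the optimal one. For $\alpha = 2$, discontinuous pointwise harmonic functions are studied in~\cite{bib:co18}.

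As in the classical theory, the proof starts with Baire's theorem: radial averages of $\mu = L_W f$ are bounded on a portion of the set $K$ where $\mu$ fails to be a function. Wherever these averages are large near $K$, the set $K$ is therefore close to their zero set, and $\mu$ resembles a double layer on a hypersurface. (Exact zero sets of radial averages are studied in~\cite{bib:aq96}.) The new step is to show that the moment of this layer survives the passage to arbitrarily small scales, which admissibility forbids. At the critical exponent we cannot afford to lose a constant factor at each change of scale, and this dictates the form of the argument.

Section~\ref{sec:def} contains the definitions and reduces them to a single one. Double layers are treated in Section~\ref{sec:flat}, and the main estimate is derived in Section~\ref{sec:est}. Theorem~\ref{th:main} is proved in Section~\ref{sec:every}, except for the counterexample, which is given in Section~\ref{sec:other} together with the application to trigonometric series.

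Throughout, distributions are real, $\pair{\mu, \ph}$ is the value of $\mu$ at $\ph$, and $\hat\ph(\xi) = \int e^{-i \xi \cdot x} \ph(x) dx$. We write $B_r = B(0, r)$, and $k_t$ is the Gauss--Weierstrass kernel, $\hat k_t(\xi) = e^{-t |\xi|^2}$. The letter $\gamma$ is a multi-index, and $C$ is a constant which may change from line to line. A number is \emph{dyadic} if it equals $2^{-j}$ for an integer $j \ge 0$. Results of~\cite{bib:k17} are numbered as in the arXiv version.

\section{Definitions and auxiliary results}
\label{sec:def}

\subsection{Pointwise definitions}

Let
\[
 c_{d,\alpha} = \frac{2^\alpha \Gamma(\frac{d + \alpha}{2})}{\pi^{d/2} |\Gamma(-\frac{\alpha}{2})|} , \qquad c_\alpha = \frac{|\Gamma(-\frac{\alpha}{2})|}{2^\alpha \Gamma(\frac{\alpha}{2})} , \qquad q_t(z) = \frac{c_{d,\alpha} \, t}{((t / c_\alpha)^{2/\alpha} + |z|^2)^{(d + \alpha)/2}} ,
\]
and define $p_t$ by $\hat p_t(\xi) = e^{-t |\xi|^\alpha}$. For $f \in \W$ the five definitions read
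\begin{align*}
 L_S f(x) & = \lim_{t \to 0^+} \frac{f * p_t(x) - f(x)}{t} , \qquad L_H f(x) = \lim_{t \to 0^+} \frac{f * q_t(x) - f(x)}{t} , \\
 L_I f(x) & = \lim_{r \to 0^+} c_{d,\alpha} \int_{|z| > r} \frac{f(x + z) - f(x)}{|z|^{d + \alpha}} \, dz , \\
 L_D f(x) & = \lim_{r \to 0^+} c_{d,\alpha} \int_{|z| > r} \frac{f(x + z) - f(x)}{|z|^d (|z|^2 - r^2)^{\alpha/2}} \, dz , \\
 L_B f(x) & = \frac{1}{|\Gamma(-\frac{\alpha}{2})|} \int_0^\infty (f * k_t(x) - f(x)) \, t^{-1 - \alpha/2} dt ,
\end{align*}
where all integrals are required to converge absolutely.

\begin{lemma}[{\cite[Lemmas~3.2, 3.3, 3.5, 3.6 and~3.9]{bib:k17}}]
\label{lem:known}
Let $f \in \W$. If one of $L_D f(x)$, $L_I f(x)$, $L_B f(x)$ exists, then $L_S f(x)$ and $L_H f(x)$ exist and are equal to it. If $f$ is smooth near $x$, then all five exist and agree.
\end{lemma}

Let $\rho_t$ stand for either $p_t$ or $q_t$, and let $Q_t f = (f * \rho_t - f) / t$. We use the standard estimates
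\begin{equation}
\label{eq:rho}
 \rho_t(z) \asymp t (t^{1/\alpha} + |z|)^{-d - \alpha} , \qquad |\partial^\gamma p_t(z)| \le C_\gamma \, t (t^{1/\alpha} + |z|)^{-d - \alpha - |\gamma|} .
\end{equation}
Splitting the singular integral at $|z| = 1$, one sees that
\begin{equation}
\label{eq:lphi}
 \max_{|\gamma| \le 2} |\partial^\gamma \ph(x)| \le (1 + |x|)^{-d - \alpha} \text{ on } \R^d \quad \text{implies} \quad |L \ph(x)| \le C (1 + |x|)^{-d - \alpha} .
\end{equation}
Hence $\pair{L_W f, \ph} = \int f \, L \ph$ defines a tempered distribution for every $f \in \W$.

\subsection{A common kernel}

Let $R$ be a random variable such that $\log R$ is standard normal, and put
\[
 \kappa(x) = \ex k_R(x) , \qquad \kappa_s(x) = s^{-d} \kappa(x / s) .
\]
Since $\ex R^z = e^{z^2/2}$ is finite for all $z$, $\kappa$ is a radial Schwartz function with integral $1$ and $\hat\kappa > 0$. Moreover,
\begin{equation}
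\label{eq:h}
 \nabla \kappa(x) = -c \, x \, h(x) ,
\end{equation}
where $c > 0$ and $h$ is a positive, radially decreasing Schwartz function with $h(0) = 1$. We also write $h(r)$ for its profile. The next lemma is in the spirit of Wiener's Tauberian theorem.

\begin{lemma}
\label{lem:mellin}
Let $f \in \W$ and $\mu = L_W f$. If $\limsup_{t \to 0^+} |Q_t f(x)| < \infty$, then
\[
 \limsup_{s \to 0^+} |\mu * \kappa_s(x)| \le C(\alpha) \limsup_{t \to 0^+} |Q_t f(x)| .
\]
If $Q_t f(x)$ has a finite limit as $t \to 0^+$, then $\mu * \kappa_s(x)$ has the same limit as $s \to 0^+$.
\end{lemma}

\begin{proof}
Let $\theta = \alpha / 2$, and define $F$ by $F(|\xi|^2) = (1 - \hat\rho_1(\xi)) |\xi|^{-\alpha}$. We have $\hat q_1(\xi) = \Gamma(\theta)^{-1} \int_0^\infty e^{-c_1 |\xi|^2 / y} y^{\theta - 1} e^{-y} dy$ with $c_1 = 1 / (4 c_\alpha^{1/\theta})$. For $0 < \re z < \theta$ the Mellin transform $\int_0^\infty F(u) u^{z - 1} du$ is therefore equal to
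\[
 \frac{\Gamma(z / \theta)}{\theta - z} \quad \text{if } \rho_t = p_t , \qquad -\frac{c_1^{\theta - z} \Gamma(z - \theta) \Gamma(z)}{\Gamma(\theta)} \quad \text{if } \rho_t = q_t .
\]
The Mellin transform of $\ex e^{-R u}$ is $\Gamma(z) e^{z^2/2}$. Let $m(z)$ be this function divided by the Mellin transform of $F$. In both cases $m$ is holomorphic in $\{\re z > -1\}$, decays faster than exponentially along vertical strips, and satisfies $m(0) = 1$ and $m(\theta) = 0$. By Mellin inversion, $m(z) = \int_0^\infty v^{-z - 1} \omega(v) dv$, where $|\omega(v)| \le C_y v^y$ for every $y > -1$. Comparing Mellin transforms, we get
\begin{equation}
\label{eq:mellin}
 \hat\kappa(\xi) = \int_0^\infty F(v |\xi|^2) \, \omega(v) \frac{dv}{v} .
\end{equation}
Multiply this by $-|\xi|^\alpha$ and use $m(\theta) = 0$ to find that $L \kappa = \int_0^\infty v^{-\theta} \rho_{v^\theta} \, \omega(v) v^{-1} dv$. By~\eqref{eq:rho}, $\rho_t(z) / t \le C (1 + t^{-1 - d/\alpha}) (1 + |z|)^{-d - \alpha}$. Thus scaling, Fubini's theorem and $m(\theta) = 0$ give
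\[
 \mu * \kappa_s(x) = \int_0^\infty Q_{s^\alpha v^\theta} f(x) \, \omega(v) \frac{dv}{v} .
\]
Under our assumption $Q_t f(x)$ is bounded in $t \in (0, \infty)$, and $\omega(v) / v$ is integrable with integral $m(0) = 1$. Both claims follow by dominated convergence.
\end{proof}

\subsection{The size of a distribution at a given scale}

For a measurable $u \ge 0$ and $V > 0$ let
\begin{equation}
\label{eq:norm}
 \|u\|_{(V)} = \sup_{|E| \le V} \int_E u = \inf_{\lambda \ge 0} \biggl( \int (u - \lambda)_+ + \lambda V \biggr) .
\end{equation}
This is the familiar translation-invariant norm of $\leb^1 + \leb^\infty$. We have $\|u\|_{(V)} \le \max(1, V / V') \|u\|_{(V')}$, and by the second expression in~\eqref{eq:norm},
\begin{equation}
\label{eq:weight}
 \int \Theta u \le M \|u\|_{(V)} \qquad \text{whenever} \quad 0 \le \Theta \le M \text{ and } \int \Theta \le M V .
\end{equation}
For a function $u(y, s)$ we write
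\[
 u^*(z, s) = s^{-d} \int u(y, s) (1 + |y - z| / s)^{-d - 1} dy .
\]
Then $\|u^*(\cdot, s)\|_{(V)} \le C \|u(\cdot, s)\|_{(V)}$, and $u^*(y, s) \asymp u^*(z, s)$ if $|y - z| \le 2 s$.

For a smooth function $\ph$ and a distribution $\mu$, let
\begin{align*}
 [\ph]_{y, s} & = \max_{|\gamma| \le 3} \sup_{B(y, s)} s^{|\gamma|} |\partial^\gamma \ph| , \\
 a_\mu(y, s) & = s^{-d} \sup \{ |\pair{\mu, \ph}| : \ph \in \test(B(y, s)), \, [\ph]_{y, s} \le 1 \} .
\end{align*}
Fix $\phi \in \test(B_1)$ with integral $1$ and vanishing moments of orders $1$ and $2$, and let $\phi_s(x) = s^{-d} \phi(x / s)$. Suppose that $\mu$ has compact support. Writing $\ph = \int \ph \, \phi_s(\cdot - y) dy$, we obtain
\begin{equation}
\label{eq:basic}
 |\pair{\mu, \ph}| \le C \int_{(\supp \mu \cap \supp \ph) + B_s} [\ph]_{y, s} \, a_\mu(y, s) dy .
\end{equation}
In particular,
\begin{equation}
\label{eq:tail}
 |\pair{\mu, \ph}| \le C s^d a_\mu^*(z, s) \qquad \text{if} \quad \max_{|\gamma| \le 3} s^{|\gamma|} |\partial^\gamma \ph(x)| \le (1 + |x - z| / s)^{-d - 1} \text{ on } \R^d .
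\end{equation}

In the next two sections we study compactly supported distributions $\mu$ such that
\begin{equation}
\label{eq:small}
 \lim_{s \to 0^+} s \, \|a_\mu(\cdot, s)\|_{(s)} = 0 .
\end{equation}
For a double layer on a piece of a hyperplane, the expression under the limit is comparable to $1$. Given a compact set $K \supseteq \supp \mu$, we let
\[
 w_s = \mu * \kappa_s , \qquad b_\mu(y, s) = \sup \{ |w_s(z)| : z \in K \cap B(y, s) \} ,
\]
with $\sup \varnothing = 0$. We drop the subscript $\mu$ when no confusion can arise. By~\eqref{eq:tail} and the definition of $b$,
\begin{equation}
\label{eq:w}
 a \le C a^* , \qquad |\partial^\gamma w_s| \le C_\gamma s^{-|\gamma|} a^*(\cdot, s) \text{ on } \R^d , \qquad |w_s| \le C b^*(\cdot, s) \text{ on } K .
\end{equation}

\section{Flat parts of the support}
\label{sec:flat}

In this section $\mu$ satisfies~\eqref{eq:small}, $K \supseteq \supp \mu$ is compact, and the function $A(y, s) = a^*(y, s) + s^{-1/2} b^*(y, s)$ is assumed to satisfy
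\begin{equation}
\label{eq:A}
 s \, \|\ind_{B_3} A(\cdot, s)\|_{(s)} \le 2 (1 + j)^2 \qquad \text{for } s = 2^{-j} , \ j = 0, 1, \ldots
\end{equation}
We show that $\mu$ nearly annihilates test functions which nearly vanish on $K$ and have a non-degenerate gradient there. All constants depend only on $d$, and $n$ is always larger than a threshold which depends only on $d$.

Let $r_1 = 1$ and
\[
 \ell_n = 2^n , \qquad \Lambda_n = \ell_n^{d + 3} , \qquad J_n = n^{d + 1} , \qquad r_{n + 1} = r_n \Lambda_n^{-J_n - 1} , \qquad \tau_n = r_n^{4/3} .
\]
The dyadic numbers $r_n \Lambda_n^{-j}$, $1 \le j \le J_n$, are the \emph{scales of generation $n$}. Since $\log(1 / r_n)$ is asymptotic to a multiple of $n^{d + 3}$, for any fixed $C$ and large $n$ we have
\begin{equation}
\label{eq:par}
 C \ell_n r_n^{3/2} \le \tau_{n + 1} , \qquad \ell_n \tau_n \le r_{n + 1} .
\end{equation}
Also, by~\eqref{eq:A},
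\begin{equation}
\label{eq:poly}
 s \, \|\ind_{B_3} A(\cdot, s)\|_{(s)} \le C n^{2 d + 6} \qquad \text{for dyadic } s \in [r_{n + 1}, r_n] .
\end{equation}
Fix a radially non-increasing $\chi \in \test(B_1)$ equal to $1$ on $B_{1/2}$. For a scale $s$ of generation $n$ let
\[
 \Psi_{z, s}(x) = h\Bigl(\frac{x - z}{s}\Bigr) \chi\Bigl(\frac{x - z}{\ell_n s}\Bigr) .
\]
Note that $\Psi_{z, s} \ge h(1)$ on $B(z, s)$.

\begin{definition}
A \emph{chart} of order $n$ and slope $\beta \in (0, \frac{1}{2}]$ is a triple $(U, \psi, \Phi)$, together with a unit vector $e$, where $U \subseteq B_2$ is a ball, $\psi \in \cont^\infty(U)$, $\Phi \in \test(U)$, $0 \le \Phi \le 1$, and
\begin{enumerate}[label={\rm (\roman*)}]
\item $|\psi| \le \tau_n$ on $K \cap U$, and $|\nabla \psi - e| \le \beta$ on $U$;
\item $|\partial^\gamma \psi| \le r_n^{1 - |\gamma|}$ for $|\gamma| = 2, 3$, and $|\partial^\gamma \Phi| \le r_n^{-|\gamma|}$ for $|\gamma| \le 3$.
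\end{enumerate}
Its \emph{area} is
\[
 \ar \Phi = \frac{1}{h_0} \int_{e^\perp} \sup_{t \in \R} \Phi(x' + t e) dx' , \qquad \text{where} \quad h_0 = \int_{\R^{d - 1}} h(|x'|) dx'
\]
(if $d = 1$, these integrals are evaluations at $0$). A \emph{cell} of generation $n$ is a chart of order $n + 1$ and slope $1 / \ell_n$ of the form $(B(z, \ell_n s), \psi, \Psi_{z, s})$, where $z \in K$ and $s$ is a scale of generation $n$.
\end{definition}

Every chart has area at most $C$, and a cell has area at most $s^{d - 1}$.

\begin{lemma}
\label{lem:chart}
Let $(U, \psi, \Phi)$ be a chart of order $n$ and slope $\beta$. Let $\sigma \in [\tau_n, r_n]$ and $N = (K \cap U) + B_\sigma$.
\begin{enumerate}[label={\rm (\alph*)}]
\item $|N| \le C \sigma (\sigma + \diam U)^{d - 1}$ and $\int_N \Phi \le C \sigma \ar \Phi$.
\item $|\pair{\mu, \psi \ph}| \le C \sigma \int_N [\ph]_{y, \sigma} \, a(y, \sigma) dy$ for every $\ph \in \test(U)$.
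\item If $z_i \in K \cap U$, $s_i$ are scales of generation $n$, $c_i \ge 0$ and $\sum_i c_i \Psi_{z_i, s_i} \le \Phi$, then $\sum_i c_i s_i^{d - 1} \le (1 + C \beta + C / \ell_n) \ar \Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K \cap U \ne \varnothing$. Write $x = (x', x_d)$ in coordinates in which $e$ is the last basis vector. For $x, y \in K \cap U$, condition~(i) gives $|x_d - y_d| \le 2 \tau_n + \beta |x - y|$, and so $|x_d - y_d| \le 4 \tau_n + 2 \beta |x' - y'|$. The function $\zeta(x') = \inf_{y \in K \cap U} (y_d + 2 \beta |x' - y'|)$ is therefore $2 \beta$-Lipschitz, and $|x_d - \zeta(x')| \le 4 \tau_n$ on $K \cap U$. Hence $N \subseteq \{|x_d - \zeta(x')| \le 6 \sigma\}$, which proves~(a).

For $y \in N$ we have $|\psi| \le 4 \sigma$ on $B(y, \sigma) \cap U$, so $[\psi \ph]_{y, \sigma} \le C \sigma [\ph]_{y, \sigma}$. Thus (b) follows from~\eqref{eq:basic}.

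By~\eqref{eq:par}, $|(x', \zeta(x')) - z_i| \le (1 + 2 \beta) |x' - z_i'| + 4 s_i / \ell_n$. Since $h$ and $\chi$ are radially non-increasing and $h$ is a Schwartz function,
\[
 \int_{\R^{d - 1}} \Psi_{z_i, s_i}(x', \zeta(x')) dx' \ge s_i^{d - 1} (1 + 2 \beta)^{1 - d} (h_0 - C / \ell_n) .
\]
Evaluating $\sum_i c_i \Psi_{z_i, s_i} \le \Phi$ at $(x', \zeta(x'))$ and integrating in $x'$, we obtain~(c).
\end{proof}

The next lemma is the key step. It replaces a chart by cells, on which $K$ is known to be much thinner, at the cost of a factor close to $1$.

\begin{lemma}
\label{lem:step}
Let $(U, \psi, \Phi)$ be a chart of order $n$ and slope $\beta$. Let $\sigma = r_{n + 1}$ and $N = (K \cap U) + B_\sigma$. There are finitely many points $z_i \in K \cap U$, scales $s_i$ of generation $n$ and numbers $c_i > 0$ with $\sum_i c_i \Psi_{z_i, s_i} \le \Phi$, and, for $i$ in some subset $I$ of the indices, cells $(B(z_i, \ell_n s_i), \psi_i, \Psi_{z_i, s_i})$, such that
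\begin{equation}
\label{eq:step}
\begin{aligned}
 |\pair{\mu, \psi \Phi}| & \le (1 + \beta) (1 + 2 n^{-2}) \sum_{i \in I} c_i |\pair{\mu, \psi_i \Psi_{z_i, s_i}}| \\
 & \qquad + \frac{C}{\ell_n} \sum_i c_i s_i^{d + 1} A(z_i, s_i) + \frac{C \ell_n}{\Lambda_n} \, \sigma \int_N A(y, \sigma) dy .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $n$ in $\ell$, $\Lambda$ and $J$. In this proof $s_j = r_n \Lambda^{-j}$ for $0 \le j \le J$.

\emph{Step 1: linearisation.} Let $s$ be a scale of generation $n$, and consider the vector
\[
 X(z, s) = \pair{\mu, (\cdot - z) h((\cdot - z) / s)} .
\]
By~\eqref{eq:h}, $X(z, s) = c^{-1} s^{d + 2} \nabla w_s(z)$. Suppose that $\tilde\psi$ is smooth on $B(z, \ell s)$ and
\begin{equation}
\label{eq:affine}
 |\tilde\psi(z)| \le s / \ell , \qquad |\nabla \tilde\psi(z)| \le 2 , \qquad |\partial^\gamma \tilde\psi| \le (\ell s)^{1 - |\gamma|} \quad \text{for } |\gamma| = 2, 3 .
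\end{equation}
By Taylor's formula and the rapid decay of $h$, the difference between $\tilde\psi \Psi_{z, s}$ and $\nabla \tilde\psi(z) \cdot (x - z) h((x - z) / s)$ is $C s / \ell$ times a function satisfying the condition in~\eqref{eq:tail}. Hence
\begin{equation}
\label{eq:lin}
 |\pair{\mu, \tilde\psi \Psi_{z, s}} - \nabla \tilde\psi(z) \cdot X(z, s)| \le C \ell^{-1} s^{d + 1} A(z, s) .
\end{equation}
By~\eqref{eq:par}, $\psi$ satisfies~\eqref{eq:affine} whenever $z \in K$ and $B(z, \ell s) \subseteq U$.

\emph{Step 2: good scales.} Fix $z \in K$. Call $j \in \{1, \ldots, J\}$ \emph{regular} for $z$ if $s_j |\nabla w_{s_j}(z)| > A(z, s_j) / \ell$, and in this case let $e_j$ be the unit vector in the direction of $\nabla w_{s_j}(z)$. Call $j$ \emph{good} for $z$ if it is not regular, or if there is a regular $i < j$ such that $e_i \cdot e_j \ge 1 - n^{-2}$. The vectors $e_j$ which correspond to the remaining indices are at mutual distance at least $1 / n$, so there are at most $C n^{d - 1}$ of them. Thus at least $J / 2$ indices are good for $z$.

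Suppose that $j$ is good for $z$, $s = s_j$ and $B(z, \ell s) \subseteq U$. If $j$ is not regular, then~\eqref{eq:lin} gives
\begin{equation}
\label{eq:irr}
 |\pair{\mu, \psi \Psi_{z, s}}| \le C \ell^{-1} s^{d + 1} A(z, s) .
\end{equation}
If $j$ is regular, take $i < j$ as above and let $\psi' = w_{s_i} / |\nabla w_{s_i}(z)|$. By~\eqref{eq:w} and the regularity of $i$,
\[
 |\partial^\gamma \psi'| \le C \ell s_i^{1 - |\gamma|} \text{ on } B(z, s_i) \text{ for } |\gamma| \le 3 , \qquad |\psi'| \le C \ell s_i^{3/2} \text{ on } K \cap B(z, s_i) .
\]
Also $\nabla \psi'(z) = e_i$ and $s_i \ge \Lambda s \ge \ell^4 s$. Therefore on $B(z, \ell s)$ we have $|\nabla \psi' - e_i| \le C \ell^2 / \Lambda \le 1 / \ell$, and $|\partial^\gamma \psi'| \le (\ell s)^{1 - |\gamma|}$ for $|\gamma| = 2, 3$. By~\eqref{eq:par}, $|\psi'| \le \tau_{n + 1} \le s / \ell$ on $K \cap B(z, \ell s)$. Since $s \ge \Lambda r_{n + 1}$, it follows that $(B(z, \ell s), \psi', \Psi_{z, s})$ is a cell and that $\psi'$ satisfies~\eqref{eq:affine}. Now
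\[
 |\nabla \psi(z) \cdot X(z, s)| \le (1 + \beta) |X(z, s)| \le (1 + \beta) (1 + 2 n^{-2}) \, e_i \cdot X(z, s) .
\]
Applying~\eqref{eq:lin} to $\psi$ and to $\psi'$, we get
\begin{equation}
\label{eq:reg}
 |\pair{\mu, \psi \Psi_{z, s}}| \le (1 + \beta) (1 + 2 n^{-2}) |\pair{\mu, \psi' \Psi_{z, s}}| + C \ell^{-1} s^{d + 1} A(z, s) .
\end{equation}

\emph{Step 3: exhausting $\Phi$ on $K$.} Let $Z_j$ be a maximal $s_j$-separated subset of the set of those $z \in K \cap U$ for which $j$ is good. By the decay of $h$, there is $C_0 \ge 2$ such that $\sum_{z \in Z_j} |\partial^\gamma \Psi_{z, s_j}| \le C_0 s_j^{-|\gamma|}$ for $|\gamma| \le 3$. Let $\Phi_0 = \Phi$, and for $1 \le j \le J$ let
\[
 c_{z, j} = \frac{1}{C_0} \inf_{B(z, \ell s_j)} \Phi_{j - 1} , \qquad \Phi_j = \Phi_{j - 1} - \sum_{z \in Z_j} c_{z, j} \Psi_{z, s_j} .
\]
By induction, $0 \le \Phi_j \le \Phi_{j - 1}$. If $c_{z, j} > 0$, then $B(z, \ell s_j) \subseteq U$. Summing a geometric series, we find that $|\partial^\gamma \Phi_j| \le C s_j^{-|\gamma|}$ for $|\gamma| \le 3$, with $C$ independent of $j$.

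Let $x \in K \cap U$, and let $j$ be good for $x$. Some $z \in Z_j$ lies within distance $s_j$ of $x$. For this $z$ we have $\Psi_{z, s_j}(x) \ge h(1)$ and $C_0 c_{z, j} \ge \Phi_{j - 1}(x) - C \ell s_j / s_{j - 1}$. Hence
\[
 \Phi_j(x) \le (1 - h(1) / C_0) \Phi_{j - 1}(x) + C \ell / \Lambda .
\]
This happens for at least $J / 2 \ge n^2 / 2$ indices $j$, so
\[
 \Phi_J(x) \le (1 - h(1) / C_0)^{n^2/2} + C \ell / \Lambda \le C \ell / \Lambda .
\]
As $\sigma = s_J / \Lambda$, we conclude that $[\Phi_J]_{y, \sigma} \le C \ell / \Lambda$ for $y \in N$. By Lemma~\ref{lem:chart}(b), $|\pair{\mu, \psi \Phi_J}|$ is bounded by the last term of~\eqref{eq:step}. Finally, $\Phi = \Phi_J + \sum_{j, z} c_{z, j} \Psi_{z, s_j}$, and~\eqref{eq:irr} or~\eqref{eq:reg} applies to each non-zero term of the sum.
\end{proof}

\begin{proposition}
\label{prop:flat}
For every chart $(U, \psi, \Phi)$ of order $n$ we have $|\pair{\mu, \psi \Phi}| \le C \, 2^{-n/2}$.
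\end{proposition}

\begin{proof}
A \emph{packing} of generation $n$ is a finite family of cells $(U_i, \psi_i, \Psi_{z_i, s_i})$ of generation $n$, with coefficients $c_i > 0$, such that
\[
 \sum_i c_i \Psi_{z_i, s_i} \le 1 , \qquad \sum_i c_i s_i^{d - 1} \le 1 .
\]
Let $\Pi_n$ be the supremum of $\sum_i c_i |\pair{\mu, \psi_i \Psi_{z_i, s_i}}|$ over all packings of generation $n$.

Consider such a packing, and let $\sigma \in [\tau_{n + 1}, r_{n + 1}]$ and $N_i = (K \cap U_i) + B_\sigma$. Note that $N_i \subseteq B(z_i, 2 \ell_n s_i)$. Given $y$ and a scale $s$, integrate the inequality $h(1) \sum_i c_i \ind_{B(z_i, s_i)} \le 1$ over $B(y, 3 \ell_n s)$. This shows that the sum of $c_i$ over those $i$ for which $s_i = s$ and $y \in N_i$ is at most $C \ell_n^d$. Thus $\sum_i c_i \ind_{N_i} \le C J_n \ell_n^d$. By Lemma~\ref{lem:chart}(a), the integral of this function is at most $C \ell_n^{d - 1} \sigma$. Hence, by~\eqref{eq:weight},
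\begin{equation}
\label{eq:over}
 \sum_i c_i \int_{N_i} u \le C J_n \ell_n^d \|u\|_{(\sigma)} \qquad \text{for } u \ge 0 .
\end{equation}

We first show that $\Pi_n \to 0$. Take $\sigma = r_{n + 1}$, so that $[\Psi_{z_i, s_i}]_{y, \sigma} \le \Psi_{z_i, s_i}(y) + C / \Lambda_n$. The function $\sum_i c_i \Psi_{z_i, s_i} \ind_{N_i}$ is at most $1$, and by Lemma~\ref{lem:chart}(a) its integral is at most $C \sigma$. Lemma~\ref{lem:chart}(b), \eqref{eq:weight} and~\eqref{eq:over} give
\[
 \Pi_n \le C (1 + J_n \ell_n^d / \Lambda_n) \, \sigma \|a(\cdot, \sigma)\|_{(\sigma)} .
\]
This tends to $0$ by~\eqref{eq:small}.

Next, take a packing of generation $n - 1$. Its cells are charts of order $n$ and slope $2 / \ell_n$. Apply Lemma~\ref{lem:step} to each of them, multiply by the coefficients and add. Denote the resulting points, scales and coefficients by $z_i'$, $s_i'$ and $c_i'$. Then $\sum_i c_i' \Psi_{z_i', s_i'} \le 1$, and by Lemma~\ref{lem:chart}(c), $\sum_i c_i' (s_i')^{d - 1} \le 1 + C / \ell_n$. The first terms of~\eqref{eq:step} therefore contribute at most $(1 + C n^{-2}) \Pi_n$.

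For a fixed scale $s$, the function $\Theta = \sum_{i : s_i' = s} c_i' \ind_{B(z_i', s)}$ vanishes outside $B_3$ and satisfies $\Theta \le C$ and $\int \Theta \le C s$. By~\eqref{eq:weight} and~\eqref{eq:poly},
\[
 \sum_{i : s_i' = s} c_i' s^{d + 1} A(z_i', s) \le C s \int \Theta(y) A(y, s) dy \le C n^{2 d + 6} .
\]
So the second terms contribute at most $C J_n n^{2 d + 6} / \ell_n$. By~\eqref{eq:over} for generation $n - 1$ with $\sigma = r_{n + 1}$, and by~\eqref{eq:poly}, the third terms contribute at most $C J_n \ell_n^{d + 1} n^{2 d + 6} / \Lambda_n$. For large $n$ we obtain
\[
 \Pi_{n - 1} \le (1 + C n^{-2}) \Pi_n + 2^{-n/2} .
\]
The product of the factors $1 + C n^{-2}$ converges and $\Pi_n \to 0$, so $\Pi_n \le C \, 2^{-n/2}$.

Finally, apply Lemma~\ref{lem:step} to the given chart. Now $\sum_i c_i s_i^{d - 1} \le C$ and $|N| \le C \sigma$ by Lemma~\ref{lem:chart}, and the same estimates give $|\pair{\mu, \psi \Phi}| \le C \Pi_n + C \, 2^{-n/2}$.
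\end{proof}

\section{The main estimate}
\label{sec:est}

We now bound the size of $\mu$ by the values of $w_s$ on $K$. The proof is by compactness, and the following lemma identifies the limit.

\begin{lemma}
\label{lem:zero}
Let $\mu \in \schw'$. If the product $(\mu * \kappa_s) \mu$ vanishes in a ball $U$ for all dyadic $s$, then $\mu = 0$ in $U$.
\end{lemma}

\begin{proof}
We have $\mu \in H^{-t}_{\mathrm{loc}}(U)$ for some $t \ge 0$. Let $\Theta, \Theta_1 \in \test(U)$ be real, with $\Theta_1 = 1$ near $\supp \Theta$, and let $\nu = \Theta_1 \mu$. Near $\supp \Theta$ all derivatives of $\kappa_s * (\nu - \mu)$ are $O(s)$. By the assumption, $\pair{\Theta \nu, \Theta (\kappa_s * \nu)} = O(s)$ for dyadic $s$, and so
\[
 \frac{1}{(2 \pi)^d} \int \hat\kappa(s \xi) |\widehat{\Theta \nu}(\xi)|^2 d\xi = \pair{\Theta \nu, \kappa_s * (\Theta \nu) - \Theta (\kappa_s * \nu)} + O(s) .
\]
The commutator on the right has Fourier transform
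\[
 (2 \pi)^{-d} \int (\hat\kappa(s \xi) - \hat\kappa(s \xi')) \hat\Theta(\xi - \xi') \hat\nu(\xi') d\xi' .
\]
The gradient of $\hat\kappa(s \xi)$ is bounded by $C s^{1 - 2 t} (1 + |\xi|)^{-2 t}$. By Peetre's inequality,
\[
 |\hat\kappa(s \xi) - \hat\kappa(s \xi')| \le C s^{1 - 2 t} (1 + |\xi|)^{-t} (1 + |\xi'|)^{-t} (1 + |\xi - \xi'|)^{2 t + 1} .
\]
By Young's inequality, the commutator has $H^t$ norm at most $C s^{1 - 2 t}$. Since $\hat\kappa > 0$ and $\Theta \nu = \Theta \mu$, we conclude that $\int_{|\xi| \le 1/s} |\widehat{\Theta \mu}|^2 \le C s^{1 - 2 t}$. If $t < \frac{1}{2}$, this means that $\Theta \mu = 0$. Otherwise, summing over dyadic shells, we get $\Theta \mu \in H^{-t + 1/4}$, and we repeat the argument with $t - \frac{1}{4}$ in place of $t$.
\end{proof}

\begin{lemma}
\label{lem:local}
For every $\eta > 0$ there is $\delta = \delta(\eta, d) \in (0, 1]$ with the following property. Suppose that $\mu$ satisfies~\eqref{eq:small}, $K \supseteq \supp \mu$ is compact, and for all $s = 2^{-j}$, $j \ge 0$,
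\[
 s \, \|\ind_{B_3} a^*(\cdot, s)\|_{(s)} \le (1 + j)^2 , \qquad s^{1/2} \|\ind_{B_3} b^*(\cdot, s)\|_{(s)} \le \delta (1 + j)^2 .
\]
Then $a(0, 1) \le \eta$.
\end{lemma}

\begin{proof}
Suppose that $\mu_m$, $K_m$ satisfy the assumptions with $\delta = 1 / m$, but $a_{\mu_m}(0, 1) > \eta$. The first inequality with $j = 0$ gives $a_{\mu_m}^*(0, 1) \le C$. By~\eqref{eq:tail}, the sequence $\mu_m$ is equicontinuous on $\schw$. Passing to a subsequence, we may assume that $\mu_m \to \mu$ in $\schw'$. By~\eqref{eq:basic}, if $s = 2^{-j}$, $\ph \in \test(B_2)$, $|\partial^\gamma \ph| \le s^{-|\gamma|}$ for $|\gamma| \le 3$, and $\supp \ph + B_s$ has measure at most $V$, where $V \ge s$, then
\begin{equation}
\label{eq:inherit}
 |\pair{\mu_m, \ph}| \le C V s^{-2} (1 + j)^2 .
\end{equation}
The same bound then holds for $\mu$.

Fix a dyadic $t$ and let $w = \mu * \kappa_t$. We claim that $w \mu = 0$ in $B_2$. The functions $\mu_m * \kappa_t$ converge to $w$ locally uniformly. By~\eqref{eq:w} and the assumption on $b^*$, their suprema over $K_m \cap B_2$ tend to $0$. Hence
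\begin{equation}
\label{eq:vanish}
 \sup_{K_m \cap B_2} |w| \to 0 .
\end{equation}
In particular, $\mu = 0$ in $B_2 \cap \{w \ne 0\}$.

Let $x_0 \in B_2$ and $\nabla w(x_0) \ne 0$. Put $\psi = w / |\nabla w(x_0)|$, and choose a ball $U \subseteq B_2$ about $x_0$ in which $|\nabla \psi - \nabla \psi(x_0)| \le \frac{1}{2}$. Let $\Phi \in \test(U)$, $0 \le \Phi \le 1$. For each large $n$, by~\eqref{eq:vanish}, $(U, \psi, \Phi)$ is a chart of order $n$ with respect to $K_m$ when $m$ is large enough. Each $\mu_m$ satisfies~\eqref{eq:A}, so Proposition~\ref{prop:flat} gives $|\pair{\mu, \psi \Phi}| \le C \, 2^{-n/2}$. As $n$ is arbitrary, $w \mu = 0$ in $U$.

Thus in $B_2$ the distribution $w \mu$ is supported in $Z_1$, where $Z_i$ denotes the set of points of $\overline{B}_2$ at which $w$ vanishes with all its derivatives of order at most $i$. Suppose that $w \mu$ is supported in $Z_i$, with $i = 1$ or $i = 2$. Let $\chi_s$ be equal to $1$ near $Z_i$, supported in $Z_i + B_s$, and such that $|\partial^\gamma \chi_s| \le C s^{-|\gamma|}$. For $\Theta \in \test(B_2)$,
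\[
 \pair{w \mu, \Theta} = \pair{\mu, w \Theta \chi_s} , \qquad |\partial^\gamma (w \Theta \chi_s)| \le C s^{i + 1 - |\gamma|} \quad \text{for } |\gamma| \le 3 .
\]
Near a point of $Z_1 \setminus Z_2$, the set $Z_1$ lies in a smooth hypersurface. If $i = 1$ and $\Theta$ is supported near such a point, then~\eqref{eq:inherit} applies with $V = C s$, and gives $|\pair{w \mu, \Theta}| \le C s (1 + j)^2 \to 0$. Hence $w \mu$ is supported in $Z_2$. For $i = 2$ we use~\eqref{eq:inherit} with $V = C$ and obtain the same bound for every $\Theta$. Our claim follows, and by Lemma~\ref{lem:zero}, $\mu = 0$ in $B_2$.

Now let $\ph \in \test(B_1)$, $[\ph]_{0, 1} \le 1$, and $\ph_j = \ph * \phi_{2^{-j}}$. By the moment conditions on $\phi$, $|\partial^\gamma (\ph_{j + 1} - \ph_j)| \le C \, 2^{-j (3 - |\gamma|)}$ for $|\gamma| \le 3$. Therefore, by~\eqref{eq:inherit},
\[
 |\pair{\mu_m, \ph}| \le |\pair{\mu_m, \ph_J}| + C \sum_{j \ge J} 2^{-j} (1 + j)^2 .
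\]
For a fixed $J \ge 1$ the functions $\ph_J$ form a bounded subset of $\test(B_2)$, so the first term tends to $0$ uniformly in $\ph$. It follows that $a_{\mu_m}(0, 1) \to 0$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:est}
Suppose that $\mu$ satisfies~\eqref{eq:small} and $K \supseteq \supp \mu$ is compact. For all sufficiently small $r$ and all $V > 0$,
\[
 \|a(\cdot, r)\|_{(V)} \le C(d) \sup_{0 < s \le r} \|b(\cdot, s)\|_{(s V / r)} .
\]
\end{proposition}

\begin{proof}
Denote the supremum on the right by $\mathcal{B}$, and let $\mathcal{A} = \sup_{s \le r} (s / r) \|a(\cdot, s)\|_{(s V / r)}$. By~\eqref{eq:small}, $\mathcal{A}$ is finite if $r$ is small enough, whatever $V$ is.

For the rescaled distribution $\mu(x + r \, \cdot)$, the functions $a$ and $b$ become $a(x + r y, r s)$ and $b(x + r y, r s)$, and~\eqref{eq:small} still holds. By Lemma~\ref{lem:local} and homogeneity,
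\begin{align*}
 a(x, r) \le \eta \sum_{j = 0}^\infty \frac{1}{(1 + j)^2} \Bigl( & 2^{-j} \|\ind_{B_3} a^*(x + r \, \cdot, 2^{-j} r)\|_{(2^{-j})} \\
 & + \delta^{-1} \|\ind_{B_3} b^*(x + r \, \cdot, 2^{-j} r)\|_{(2^{-j})} \Bigr) .
\end{align*}
For any $u \ge 0$ and $\lambda \ge 0$,
\[
 \|\ind_{B_3} u(x + r \, \cdot)\|_{(2^{-j})} \le r^{-d} \int_{B(x, 3 r)} (u - \lambda)_+ + 2^{-j} \lambda .
\]
The integral of the right-hand side over $x \in E$, where $|E| \le V$, is at most $|B_3| \int (u - \lambda)_+ + 2^{-j} V \lambda$. By~\eqref{eq:norm}, a suitable choice of $\lambda$ makes this at most $C \|u\|_{(2^{-j} V)}$. Therefore
\[
 \|a(\cdot, r)\|_{(V)} \le C_1 \eta \, (\mathcal{A} + \delta^{-1} \mathcal{B}) ,
\]
where $C_1 = C_1(d)$. Apply this with $(s, s V / r)$ in place of $(r, V)$, multiply by $s / r$, and take the supremum over $s \le r$. We get $\mathcal{A} \le C_1 \eta (\mathcal{A} + \delta^{-1} \mathcal{B})$. The choice $\eta = 1 / (2 C_1)$ gives $\mathcal{A} \le \delta^{-1} \mathcal{B}$.
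\end{proof}

\section{Everywhere convergence}
\label{sec:every}

We first localise Proposition~\ref{prop:est}. The relevant form of~\eqref{eq:small}, for a ball $U$ and a set $K$, is
\begin{equation}
\label{eq:locsmall}
 \lim_{s \to 0^+} s \, \|\ind_{U \cap (K + B_s)} a_\mu(\cdot, s)\|_{(s)} = 0 .
\end{equation}

\begin{lemma}
\label{lem:remove}
Let $\mu \in \schw'$, let $U$ be a ball and let $K$ be closed. Suppose that~\eqref{eq:locsmall} holds, that $\mu$ is equal in $U \setminus K$ to a function $g \in \leb^1(U)$, and that $\mu * \kappa_s$ is bounded on $K \cap U$ uniformly in $s \in (0, 1]$. Then $\mu$ is a locally integrable function in $U$.
\end{lemma}

\begin{proof}
Extend $g$ by zero. Let $\chi_3 \in \test(U)$ be arbitrary, and choose $\chi_2, \chi_1 \in \test(U)$ so that $\chi_i = 1$ near $\supp \chi_{i + 1}$. The distribution $\mu_i = \chi_i (\mu - g)$ is supported in $K_i = K \cap \supp \chi_i$. Below $r$ and $s$ are small, and constants may depend on all the data, but not on $r$, $s$ or $V$. We have
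\[
 a_{\mu_i}(\cdot, s) \le C \ind_{U \cap (K + B_s)} \, a_\mu(\cdot, s) + C |g|^*(\cdot, s) ,
\]
so each $\mu_i$ satisfies~\eqref{eq:small}. For $i = 1, 2$ and $z \in K_{i + 1}$,
\[
 \mu_{i + 1} * \kappa_s(z) = \chi_{i + 1}(z) \, \mu_i * \kappa_s(z) + \pair{\mu_i, (\chi_{i + 1} - \chi_{i + 1}(z)) \kappa_s(z - \cdot)} .
\]
The tempered distribution $\mu_i - (\mu - g)$ vanishes near $\supp \chi_{i + 1}$, so $|\mu_i * \kappa_s(z)| \le C + C |g|^*(z, s)$. By~\eqref{eq:tail}, the last term is bounded by $C s \, a_{\mu_i}^*(z, s)$. Hence, with $b$ defined using $K_{i + 1}$,
\[
 b_{\mu_{i + 1}}(\cdot, s) \le C \bigl(\ind_U + |g|^*(\cdot, s) + s \, a_{\mu_i}^*(\cdot, s)\bigr) .
\]
Let $G = \ind_U + |g|$. By Proposition~\ref{prop:est},
\[
 \|a_{\mu_{i + 1}}(\cdot, r)\|_{(V)} \le C \|G\|_{(V)} + C \sup_{s \le r} s \, \|a_{\mu_i}(\cdot, s)\|_{(s V / r)} .
\]
Taking $i = 1$ and $V = r$, we get $\|a_{\mu_2}(\cdot, r)\|_{(r)} \le C$. Taking $i = 2$, we then get
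\[
 \|a_{\mu_3}(\cdot, r)\|_{(V)} \le C \|G\|_{(V)} + C \max(r, V) .
\]
Since $|\mu_3 * \phi_r| \le C a_{\mu_3}(\cdot, r)$, the functions $\mu_3 * \phi_r$ are uniformly integrable along any sequence $r \to 0^+$. Their supports are uniformly bounded, so by the Dunford--Pettis theorem their limit $\mu_3$ is an integrable function. Thus $\chi_3 \mu \in \leb^1$.
\end{proof}

The following uniqueness theorem does not involve $\alpha$.

\begin{theorem}
\label{th:dist}
Let $\mu \in \schw'$ and let $D$ be open. Suppose that $\limsup_{s \to 0^+} |\mu * \kappa_s(x)|$ is finite for every $x \in D$ and locally integrable in $D$. Suppose also that for every non-empty relatively closed $K \subseteq D$, condition~\eqref{eq:locsmall} holds for some ball $U \subseteq D$ which meets $K$. Then $\mu$ is a locally integrable function in $D$, and it is the almost everywhere limit of $\mu * \kappa_s$.
\end{theorem}

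\begin{proof}
Let $O$ be the largest open subset of $D$ in which $\mu$ is a locally integrable function. At Lebesgue points in $O$ we have $\mu * \kappa_s \to \mu$. By the first assumption, $\mu$ is therefore integrable over the intersection of $O$ with any compact subset of $D$.

Suppose that $K = D \setminus O$ is non-empty, and let $U_0$ be a ball given by the second assumption. The sets
\[
 \{x \in K \cap U_0 : |\mu * \kappa_s(x)| \le M \text{ for all } s \in (0, 1]\} , \qquad M = 1, 2, \ldots ,
\]
are relatively closed and cover $K \cap U_0$. By Baire's theorem, one of them contains $K \cap U$ for a ball $U$ which meets $K$ and has closure in $U_0$. Lemma~\ref{lem:remove}, applied to the closure of $K$, gives $U \subseteq O$. This is a contradiction.
\end{proof}

We now prove a slightly stronger form of the first assertion of Theorem~\ref{th:main}, in which the limits need not exist.

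\begin{theorem}
\label{th:limsup}
Let $f \in \W$ be admissible in $D$, and let $G : D \to [0, \infty)$ be locally integrable. Suppose that for every $x \in D$ we have $\limsup_{t \to 0^+} |Q_t f(x)| \le G(x)$ for at least one of the kernels $p_t$, $q_t$. Then $L_W f$ is a locally integrable function in $D$. It is equal to $\lim_{t \to 0^+} Q_t f(x)$ at almost every $x \in D$ at which this limit exists and is finite.
\end{theorem}

\begin{proof}
Let $\mu = L_W f$. In view of Lemma~\ref{lem:mellin}, we only need to verify the second assumption of Theorem~\ref{th:dist}. By~\eqref{eq:lphi}, scaling and~\eqref{eq:rho},
\begin{equation}
\label{eq:af}
 a_\mu(y, s) \le C s^{-\alpha} \, |f| * p_{s^\alpha}(y) .
\end{equation}
Let $K \subseteq D$ be relatively closed and $x_0 \in K$. Let $U_0 \subseteq D$ be a ball about $x_0$ in which the admissibility condition holds, and let $U_1$ be a smaller concentric ball. The function $(|f| \ind_{\R^d \setminus U_0}) * p_t$ is bounded on $U_1$ uniformly in $t \le 1$.

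Suppose first that $\alpha \le 1$ or that~\eqref{eq:weak} holds in $U_0$. Then $\| |f| \ind_{U_0} \|_{(s)} = o(s^{\alpha - 1})$. For $\alpha \le 1$ this is the absolute continuity of the integral. For $\alpha > 1$, the decreasing rearrangement of $|f| \ind_{U_0}$ is $o(t^{-1/p_*})$, and $1 - 1 / p_* = \alpha - 1$. By~\eqref{eq:af},
\[
 s \, \|\ind_{U_1} a_\mu(\cdot, s)\|_{(s)} \le C s^{1 - \alpha} \| |f| \ind_{U_0} \|_{(s)} + C s^{2 - \alpha} \to 0 .
\]

Suppose now that $f$ is bounded from one side in $U_0$, say from below. For each $x \in U_1$, the function $f_- * \rho_t(x)$ is bounded in $t \le 1$, and so is $f * \rho_t(x)$ for one of the two kernels. As $p_t \asymp q_t$, it follows that $\sup_{t \le 1} |f| * p_t(x) < \infty$. Each function $|f| * p_t$ is continuous. By Baire's theorem, this supremum is bounded on $K \cap U_2$ for some ball $U_2 \subseteq U_1$ which meets $K$. Let $U$ be a ball which meets $K$ and has closure in $U_2$. By~\eqref{eq:rho} and~\eqref{eq:af}, $a_\mu(\cdot, s) \le C s^{-\alpha}$ on $U \cap (K + B_s)$ for small $s$. Since $\alpha < 2$, \eqref{eq:locsmall} follows.
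\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:known}, at every $x \in D$ we have $Q_t f(x) \to g(x)$ for one of the two kernels. By Lemma~\ref{lem:mellin}, $g(x)$ does not depend on the definition used. Theorem~\ref{th:limsup} gives $L_W f = g$ in $D$.

Let $D = \R^d$, and let $g$ be in $\leb^p$ or bounded, so that $g \in \W$. By truncation, \eqref{eq:lphi} and dominated convergence, the identity $\int f L \ph = \int g \ph$ extends to smooth $\ph$ whose derivatives of order at most $2$ are $O((1 + |x|)^{-d - \alpha})$. By~\eqref{eq:rho}, we may take $\ph = \int_\eps^t p_s(x - \cdot) ds$. Therefore
\begin{equation}
\label{eq:semi}
 f * p_t(x) - f * p_\eps(x) = \int_\eps^t g * p_s(x) ds \qquad \text{for } x \in \R^d , \ 0 < \eps < t .
\end{equation}
If $f, g \in \leb^p$, we let $\eps \to 0^+$ and find that $(f * p_t - f) / t = t^{-1} \int_0^t g * p_s \, ds \to g$ in $\leb^p$. This proves~(a).

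If $g$ is bounded, then by~\eqref{eq:semi} the continuous functions $f * p_\eps$ converge uniformly to a function $\tilde f$, equal to $f$ almost everywhere. At each $x$, for one of the kernels, $f(x) = \lim f * \rho_\eps(x) = \lim \tilde f * \rho_\eps(x) = \tilde f(x)$. Thus $f$ is continuous, and $f * p_t - f = \int_0^t g * p_s \, ds$ everywhere. If $g \in \contbu$, this gives uniform convergence of $(f * p_t - f) / t$ to $g$, and it shows that $f * p_1 - f \in \contbu$. If the integrals of $|f|$ over unit balls are bounded, then $f * p_1 \in \contbu$ by~\eqref{eq:rho}, and so $f \in \dom(L, \contbu)$. This proves~(b). The last assertion is Example~\ref{ex:sharp} below.
\end{proof}

\section{Further results}
\label{sec:other}

The following variant of~\cite[Example~6.3]{bib:k17} shows that $p_*$ cannot be lowered, and that the limit in~\eqref{eq:weak} cannot be replaced by boundedness.

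\begin{example}
\label{ex:sharp}
Let $\alpha \in (1, 2)$ and $u = \int_0^\infty e^{-t} p_t \, dt$, so that $\hat u(\xi) = (1 + |\xi|^\alpha)^{-1}$. By~\eqref{eq:rho}, $u$ is smooth away from $0$ and
\[
 |\nabla u(x)| \le C \min(|x|^{\alpha - d - 1}, |x|^{-\alpha - d - 1}) .
\]
Let $\nu$ be the $(d - 1)$-dimensional Lebesgue measure on $B_1 \cap \{x_1 = 0\}$ (the unit mass at $0$ if $d = 1$). Define $f(x) = \partial_1 u * \nu(x)$ for $x_1 \ne 0$, and $f(x) = 0$ for $x_1 = 0$. Then $|f(x)| \le C |x_1|^{\alpha - 2}$, and $|f(x)| \le C |x|^{-\alpha - d - 1}$ for $|x| \ge 2$. Hence $f$ belongs to weak $\leb^{p_*}$ and to $\leb^p$ for $1 \le p < p_*$. Taking Fourier transforms, we see that $L_W f = f - \partial_1 \nu$, which is not a function.

Off the hyperplane $\{x_1 = 0\}$ the function $f$ is smooth, so all five definitions give $L f(x) = f(x)$ there. On the hyperplane all integrals in these definitions converge absolutely, and they vanish because $f$ is odd in $x_1$. So $L f(x) = 0 = f(x)$ there as well.
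\end{example}

The next example accounts for the restrictions in Remark~\ref{rem:conj}.

\begin{example}
\label{ex:growth}
Let $f(x) = (1 + |x|^2)^{\beta/2}$ with $0 < \beta < \alpha$. This function is smooth and positive, and by scaling $|L f(x)| \le C (1 + |x|)^{\beta - \alpha}$, so $L f \in \cont_0$. However, $f$ remains unbounded after any linear function is subtracted, and it is not uniformly continuous if $\beta > 1$. The third case of the conjecture also allows $\alpha = 2$, where $1 + \sign x_1$ is a counterexample.
\end{example}

We end with an application of Theorem~\ref{th:dist} to multiple trigonometric series.

\begin{theorem}
\label{th:trig}
Let $c_n \in \mathbf{C}$, $n \in \mathbf{Z}^d$, satisfy
\begin{equation}
\label{eq:coef}
 \sum_{|n| \le T} |c_n|^2 = o(T^3) \qquad \text{as } T \to \infty ,
\end{equation}
and let $u(x, t) = \sum_n c_n e^{i n \cdot x - t |n|}$. If $\limsup_{t \to 0^+} |u(x, t)|$ is finite for every $x$ and integrable over the torus, then $\sum_n c_n e^{i n \cdot x}$ is the Fourier series of an integrable function.
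\end{theorem}

\begin{proof}
We may assume that the distribution $\mu = \sum_n c_n e^{i n \cdot x}$ is real. The function $F(y) = e^{-\sqrt{y}}$ has Mellin transform $2 \Gamma(2 z)$. The proof of~\eqref{eq:mellin} applies to it, with $m(z) = \Gamma(z) e^{z^2/2} / (2 \Gamma(2 z))$, and gives
\[
 \mu * \kappa_s(x) = \int_0^\infty u(x, s \sqrt{v}) \, \omega(v) \frac{dv}{v} .
\]
Hence the first assumption of Theorem~\ref{th:dist} holds with $D = \R^d$.

Write $\mu = f_s + \Delta g_s$, where $f_s$ is the sum of the terms with $|n| \le 1 / s$, and $g_s$ is periodic with mean zero. By~\eqref{eq:coef}, the $\leb^2$ norms of $f_s$ and $g_s$ over the torus are $o(s^{-3/2})$ and $o(s^{1/2})$, respectively. Now $a_\mu(y, s)$ is at most $C$ times the average of $|f_s| + s^{-2} |g_s|$ over $B(y, s)$. Thus for every ball $U$,
\[
 s \, \|\ind_U a_\mu(\cdot, s)\|_{(s)} \le s^{3/2} \|\ind_U a_\mu(\cdot, s)\|_2 \to 0 ,
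\]
and Theorem~\ref{th:dist} applies.
\end{proof}

\begin{remark}
The series $\sum_{n \ge 1} n \sin(n x_1)$ is Abel summable to $0$ at every point, so $o(T^3)$ cannot be replaced by $O(T^3)$ in any dimension. Condition~\eqref{eq:coef} is implied both by Shapiro's condition $\sum_{T - 1 < |n| \le T} |c_n| = o(T)$ in~\cite{bib:s57} and by the condition $\sum_{T/2 \le |n| < T} |c_n|^2 = o(T^2)$ of Ash and Wang~\cite{bib:aw00}. On the other hand, those results require only an integrable lower bound for the finite upper and lower Abel sums. We do not know whether the integrability assumptions in Theorems~\ref{th:limsup} and~\ref{th:trig} can be made one-sided.
\end{remark}

\begin{thebibliography}{00}

\bibitem{bib:aq96}
M.~L.~Agranovsky, E.~T.~Quinto,
\emph{Injectivity sets for the Radon transform over circles and complete systems of radial functions}.
J.~Funct. Anal. 139 (1996): 383--414.

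\bibitem{bib:aw00}
J.~M.~Ash, G.~Wang,
\emph{Some spherical uniqueness theorems for multiple trigonometric series}.
Ann. of Math. 151(1) (2000): 1--33.

\bibitem{bib:b96}
J.~Bourgain,
\emph{Spherical summation and uniqueness of multiple trigonometric series}.
Internat. Math. Res. Notices 1996(3): 93--107.

\bibitem{bib:co18}
A.~Córdoba, J.~Ocáriz,
\emph{A note on generalized laplacians and minimal surfaces}.
arXiv:1812.07897.

\bibitem{bib:d77}
B.~E.~J.~Dahlberg,
\emph{On the radial boundary values of subharmonic functions}.
Math. Scand. 40 (1977): 301--317.

\bibitem{bib:h71}
T.~Hedberg,
\emph{On the uniqueness of summable trigonometric series and integrals}.
Ark. Mat. 9 (1971): 223--241.

\bibitem{bib:k17}
M.~Kwaśnicki,
\emph{Ten equivalent definitions of the fractional Laplace operator}.
Fract. Calc. Appl. Anal. 20(1) (2017): 7--51; arXiv:1507.07356.

\bibitem{bib:s57}
V.~L.~Shapiro,
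\emph{Uniqueness of multiple trigonometric series}.
Ann. of Math. 66 (1957): 467--480.

\bibitem{bib:z02}
A.~Zygmund,
\emph{Trigonometric Series}, 3rd edition.
Cambridge University Press, Cambridge, 2002.

\end{thebibliography}
\end{document}
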